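\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times,tikz}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{The lifetime of the wave of initial farmers in a stochastic model for the population of farmers and hunter-gatherers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the individual-based version of the farmer and hunter-gatherer model of Aoki, Shida and Shigesada, on a lattice with carrying capacity $K$ per site. In the deterministic model, if the growth rate $a$ of the initial farmers exceeds the effective growth rate $1+s$ of the converted farmers, then the initial farmers lead the front forever. We prove that, on the line, this wave has a lifetime $K^{\alpha+o(1)}$. On all longer polynomial time scales the initial farmers are left behind, and the spreading speed drops to that of the converted farmers. We determine $\alpha$ on every sufficiently fine lattice. As the mesh tends to zero, it tends to
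\[
\frac{\sqrt a+\sqrt{a-1-s}}{\sqrt a-\sqrt{a-1-s}}.
\]
We also show that the collapse is a one-dimensional phenomenon: in dimension two or higher, the wave keeps its full speed in every direction on every polynomial time scale.

\vspace{8pt}\noindent\textbf{Key words: farmer and hunter-gatherer model; spreading speed; finite population; gene surfing}
\end{abstract}

\section{Introduction}

Farming can cross a continent in two ways. The descendants of the first farmers may move, or the resident hunter-gatherers may take up agriculture. To compare these demic and cultural mechanisms, Aoki, Shida and Shigesada \cite{ASS} introduced a model for the densities of initial farmers $F$, converted farmers $C$ and hunter-gatherers $H$. In the form studied by Mori and Xiao \cite{MX}, it reads
\begin{equation}\label{pde}
\left\{
\begin{aligned}
&\partial_tF=\Delta F+aF(1-F-C),\\
&\partial_tC=\Delta C+C(1-F-C)+sH(F+C),\\
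&\partial_tH=d\Delta H+bH(1-H-g(F+C)),
\end{aligned}\right.
\end{equation}
with positive parameters. Its main prediction, proved in \cite{MX} (see also \cite{XM}), is that for $a>1+s$ the initial farmers form a wave of advance of speed $2\sqrt a$. The converted farmers alone would move at the smaller speed $2\sqrt{1+s}$.

This prediction rests on the leading edge, where a real population consists of a few individuals. Moreover, converted farmers never produce initial farmers, so an accident at the leading edge may be irreversible. We therefore ask how long the demic wave lasts in a finite population.

We consider the following Markov process on $\ell\mathbb Z^N$, where the mesh $\ell>0$ is fixed. From now on $F,C,H$ are numbers of individuals per site, $G=F+C$, $K$ is a large integer and $K'=\lceil sK/(bg)\rceil$.
\begin{itemize}
\item An initial farmer gives birth at rate $a$ and dies at rate $aG/K$. A converted farmer gives birth at rate $1$ and dies at rate $G/K$. Offspring have the type and the site of their parent.
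\item Each farmer turns a hunter-gatherer of its site into a converted farmer at rate $sH/K'$, and jumps to each neighboring site at rate $\ell^{-2}$.
\item A hunter-gatherer gives birth at rate $b(1-H/K')$, and jumps to each neighboring site $y$ at rate $d\ell^{-2}(1-H(y)/K')$.
\end{itemize}
Initially there are $K$ initial farmers at the origin, no other farmers, and $H\equiv K'$. Note that $H\le K'$ at all times. Up to the rounding of $K'$, the drift of $(F/K,C/K,H/K')$ is \eqref{pde} with the lattice Laplacian, which we also denote by $\Delta$. Throughout the paper we assume
\[
a>\rho:=1+s.
\]

\subsection{Earlier observations on finite populations}

For a single species, a large finite population has almost the deterministic speed. The correction of order $(\ln K)^{-2}$ predicted by Brunet and Derrida \cite{BD} was established for the stochastic KPP equation by Mueller, Mytnik and Quastel \cite{MMQ}. Maillard and Penington \cite{MP} proved a shape theorem for a model without comparison principle. In a heterogeneous environment the speed can differ from the deterministic one at leading order \cite{MRT}.

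With several types, a less fit type may take over the front by chance. This is known as the surfing of deleterious mutations. Hallatschek and Nelson \cite{HN} studied it through a phenomenological model, and Foutel-Rodier and Etheridge \cite{FE} through simulations of a spatial Muller's ratchet. To our knowledge, the time needed for such a takeover of a KPP front has not been determined before.

Our exponent is the ratio of the two roots of a dispersion relation. Such a ratio also governs the total progeny of a subcritical killed branching random walk \cite{AHZ} and the fluctuations of semi-pushed waves \cite{BHK}. The difficulty here is to show that exactly one such large progeny is needed, and suffices, to stop the wave, although the system has no comparison principle. In higher dimensions the picture is that of a fast type surrounding seeds of a slow type, as in the work of Sidoravicius and Stauffer \cite{SS}, but our proof is different.

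\subsection{Outline of the paper}

The results are stated in Section 2, and Section 3 collects the basic estimates. In Section 4 we prove the lower estimate on the lifetime, by bounding a moment of the converted population seen from the leading initial farmers. In Section 5 we prove the matching upper estimate, by constructing the event that stops the wave. Section 6 deals with $N\ge2$. The appendix contains the proof of Proposition \ref{fluid}.

\section{Main results}

We first recall the deterministic result. It is not used in our proofs.

\begin{prop}[\cite{MX}]
Let $d\ge1$ and $a>1+s$. Consider \eqref{pde} in $\mathbb R^N$ with $H_0\equiv1$, $C_0\equiv0$ and a continuous, compactly supported $F_0\ge0$, $F_0\not\equiv0$. If $c>2\sqrt a$, then $\sup_{|x|\ge ct}(F+C)\to0$ as $t\to\infty$. If $0\le c<2\sqrt a$, then
\[
\liminf_{t\to\infty}\inf_{|x|\le ct}(F+C)>0\quad\text{and}\quad\limsup_{t\to\infty}\sup_{|x|\ge ct}F>0.
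\]
\end{prop}

On the lattice, the speeds are expressed through
\[
\Lambda(\theta)=2\ell^{-2}\sum_{i=1}^N(\cosh\ell\theta_i-1),\qquad I(w)=\sup_\theta\,(\theta\cdot w-\Lambda(\theta)).
\]
These functions tend to $|\theta|^2$ and $|w|^2/4$ as $\ell\to0$.

\subsection{The lifetime of the wave on the line}

Let $N=1$. Define $c^*>c^{**}>0$ by $I(c^*)=a$ and $I(c^{**})=\rho$. They are the lattice versions of $2\sqrt a$ and $2\sqrt{1+s}$. Let $0<\mu_-<\mu_+$ be the roots of $\rho+\Lambda(\mu)=c^*\mu$, and set
\[
\alpha:=\frac{\mu_+}{\mu_-},\qquad\text{so that}\qquad\lim_{\ell\to0}\alpha=\frac{\sqrt a+\sqrt{a-1-s}}{\sqrt a-\sqrt{a-1-s}}.
\]
Let $R(t)$ be the rightmost site visited by a farmer up to time $t$, and $R_F(t)$ the rightmost site visited by an initial farmer. All limits below are in probability, as $K\to\infty$.

\begin{theorem}[Demic phase]\label{thm1}
If $N=1$, $0<\beta<\alpha$ and $T=K^\beta$, then
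\[
R(T)/T\to c^*\quad\text{and}\quad R_F(T)/T\to c^*.
\]
\end{theorem}

For the converse we need a condition on the mesh:
\begin{equation}\label{mesh}
\Big(t^*-\frac1\rho\Big)\,I\Big(\frac{t^*\Lambda'(\mu_-)}{t^*-1/\rho}\Big)>1,\qquad\text{where}\quad t^*:=\frac1{\mu_-(c^*-\Lambda'(\mu_-))}>\frac1\rho.
\end{equation}
As $\ell\to0$, the left-hand side tends to $\mu_+/(\mu_+-\mu_-)>1$, with $\mu_\pm=\sqrt a\pm\sqrt{a-\rho}$. Hence, for any $a>1+s$, \eqref{mesh} holds on all sufficiently fine lattices.

\begin{theorem}[Cultural phase]\label{thm2}
If $N=1$, \eqref{mesh} holds, $\beta>\alpha$ and $T=K^\beta$, then
\[
R(T)/T\to c^{**}\quad\text{and}\quad R_F(T)/T\to0.
\]
\end{theorem}

\begin{remark}
The exponent does not depend on $b$, $d$ or $g$. In particular, it is the same in the high and low conversion rate cases of \cite{MX}. For example, if $a=4$ and $s=2$, then on a fine lattice the demic wave lasts for a time of about $K^3$.
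\end{remark}

\subsection{Spreading in higher dimensions}

\begin{theorem}\label{thm3}
Let $N\ge2$, $\beta>0$ and $T=K^\beta$. For every unit vector $\nu$,
\[
\frac1T\max\{x\cdot\nu:\ F(t,x)>0\text{ for some }t\le T\}\to c^*(\nu):=\max\{w\cdot\nu:\ I(w)\le a\}.
\]
The same holds with $G$ in place of $F$.
\end{theorem}

\begin{remark}The three theorems describe the speed on every time scale $K^\beta$, except $\beta=\alpha$ when $N=1$. We do not treat the limit $t\to\infty$ with $K$ fixed.
\end{remark}

\section{Basic estimates}

We fix $\beta$, write $L=\ln K$, and consider only times up to $T=K^\beta$. An event holds \emph{w.h.p.} if its probability tends to $1$. It holds \emph{w.o.p.} (with overwhelming probability) if its probability is $1-O(K^{-k})$ for every $k$. The constants $B,B_i,c$ do not depend on $K$ or on the small parameter $\ep$, while $A,A_i$ may depend on $\ep$. Unnumbered constants may change from line to line. Positions are rounded to the lattice.

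A site $x$ is called \emph{saturated} at time $t$ if $G(t',x)\ge K/2$ for some $t'\le t-\sqrt L$. By definition it then remains saturated.

\begin{prop}\label{fluid}
Let $0<\ep\le1/4$ and $B_0=2+s$. W.o.p., the following hold uniformly in $(t,x)$.
\begin{itemize}
\item[(1)] $G(t,x)\le B_0K$, and $G(t,x)\ge(1-o(1))K$ if $x$ is saturated at time $t$.
\item[(2)] If $G(t,x)\ge K^{1-\ep}$, then $G(t',x)\ge cG(t,x)$ for $t'\in[t,t+1]$, and $x$ is saturated at time $t+2\ep L$.
\item[(3)] If $G(t,x)\le K^{1-\ep}$, then $H(t,x)=(1-o(1))K'$.
\end{itemize}
\end{prop}

Statement (3) is analogous to the pointwise predator-prey estimate of Ducrot and Jin \cite{DJ}.

We regard a convert as a child of the farmer who converted it. The descendants of a farmer are contained in its \emph{free clan}, in which nobody dies and conversions occur at rate $s$. Farmers alive at a given time have independent free clans. Let $\mathcal N$ be the size of a free clan after a time $\tau\ge1$, and let $D$ be the largest displacement in it up to that time. The moments of a Yule process and the Cauchy--Schwarz inequality give, for fixed $\theta,\gamma>0$,
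\begin{equation}\label{clan}
\E(\mathcal Ne^{\theta D})^\gamma\le e^{B\tau}.
\end{equation}
We also use the Chernoff bound $q_\tau(z)\le e^{-\tau I(z/\tau)}$ for the transition probability $q$ of a farmer.

\subsection{Lower estimates along segments}

\begin{lemma}\label{transport}
Fix $A>0$ and a small $\ep>0$. W.o.p., the following holds for all $(t,x)$, all $\tau\in[\ep,A]$ and all $|w|\le A$. If $f\ge\ep$ and $f':=f+\tau(r-I(w))\ge\ep$, then
\[
P(t,x)\ge K^f\quad\Longrightarrow\quad P(t+\tau L,x+w\tau L)\ge K^{\min\{f',1\}-\ep}
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $P=G$ and $r=\rho$;
\item[(b)] $P=F$ and $r=a$, provided that $G\le K^{1-\ep}$ within distance $\sqrt L$ of the moving point $x+wt'$ at each time $t+t'$, $0\le t'\le\tau L$;
\item[(c)] $P=F$ and $r=-aB_0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{transport}]
Consider a branching random walk with constant birth and death rates, whose difference is at least $r-\delta/2$. Cut time into blocks of a large constant length $T_0$. Keep only particles that stay within a large constant distance of the moving point and are at that point at the end of each block. By the local large deviation estimate for $q_{T_0}$, and after discarding further particles, we may assume that each particle has a bounded number of descendants during a block, and leaves on average exactly $e^{(r-I(w)-\delta)T_0}$ at its end. We call this process $\eta$ a \emph{tube process}.

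Take $\delta A\ll\ep$, and keep at most $K^{1-\ep/2}$ particles at the start of each block. Hoeffding's inequality, applied in each of the $O(L)$ blocks, shows that w.o.p. $\eta$ ends with at least $K^{\min\{f',1\}-3\ep/4}$ particles.

Attach the particles of $\eta$ to distinct farmers counted by $P$. Let them jump with these farmers, and reattach them within a site when necessary. The births and deaths can be coupled so that $\eta\le P$, as long as the following holds: at every site where $\eta=P>0$, the true birth rate is at least that of $\eta$ and the true death rate is at most that of $\eta$. If this condition fails, $\eta$ continues on its own. The condition holds in case (b) by assumption, and in case (c) because $G\le B_0K$. In case (a), equality forces $G=O(K^{1-\ep/2})$, so it follows from Proposition \ref{fluid}(3) and $a>1$.

Finally, during the first two and the last two units of time we keep only farmers who neither move nor die. This costs a constant factor. It reduces the statement to integer durations and to starting times that are integers or transition times. There are polynomially many such cases, so a union bound applies.
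\end{proof}

If a tube process starts from one particle and $r-I(w)\ne\delta$, the second moment method gives
\begin{equation}\label{survival}
\mathbb P(\eta\text{ is alive at time }t)\ge c_\delta\min\{1,e^{(r-I(w)-\delta)t}\}.
\end{equation}

\begin{corollary}\label{sat}
W.o.p., for $\tau$ and $w$ as above, if $G(t,x)\ge K^f$ with $f\ge\ep$ and $f+\tau(\rho-I(w))\ge1$, then $x+w\tau L$ is saturated at time $t+(\tau+\ep)L$. For a given stopping time $t$ and site $x$, the same holds w.h.p. for every $f\ge0$, with $\tau+3\ep$ in place of $\tau+\ep$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{sat}]
The first statement follows from Lemma \ref{transport}(a) and Proposition \ref{fluid}(2), both with $\ep/2$. For the second, couple one farmer as above with a branching random walk of birth rate $1$, during a time $2\ep L$. W.h.p. it has at most $K^{3\ep}$ particles, so the coupling forces no death. Such a walk has $e^{(1-o(1))t}$ particles at its starting site at time $t$ \cite{Big}. Hence w.h.p. $G(t+2\ep L,x)\ge K^\ep$.
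\end{proof}

From now on, we stop the process when one of the finitely many w.o.p. statements in use is first seen to fail. In conditional lower bounds on probabilities, being stopped counts as a success. This is harmless, since w.o.p. the process is not stopped.

\subsection{Upper estimates on the spreading speeds}

Let $\|\cdot\|$ be the strictly convex norm with unit ball $\{I\le a\}$, and let $\vartheta=\max\{\|w\|:I(w)\le\rho\}<1$. By convexity,
\begin{equation}\label{convex}
I(w)\ge a\|w\|\ \text{ if }\|w\|\ge1,\qquad I(w)\ge\rho\|w\|/\vartheta\ \text{ if }\|w\|\ge\vartheta.
\end{equation}

\begin{lemma}\label{lines}
W.h.p., in any time interval of length $\tau$, every line of descent of initial farmers moves by at most $\tau+BL$ in the norm $\|\cdot\|$, and every line of descent of converted farmers by at most $\vartheta\tau+BL$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lines}]
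An initial farmer has on average at most $e^{a\tau}q_\tau(z)\le e^{-a(\|z\|-\tau)}$ descendants of its own type at displacement $z$, if $\|z\|\ge\tau$. For a converted farmer the bound is $e^{-\rho(\|z\|/\vartheta-\tau)}$, if $\|z\|\ge\vartheta\tau$. We take a union bound over integer times and the polynomially many farmers. Fractions of a time unit are handled by \eqref{clan}.
\end{proof}

This gives the upper bounds in Theorems \ref{thm1} and \ref{thm3}. When $N=1$, we put $\lambda=I'(c^*)$ and $p=I'(c^{**})$, so that
\[
a+\Lambda(\lambda)=\lambda c^*,\qquad\rho+\Lambda(p)=pc^{**},\qquad\mu_-<p<\lambda<\mu_+.
\]
We also write $W_F^\theta=\sum_xF(x)e^{\theta x}$ and $W_G^\theta=\sum_xG(x)e^{\theta x}$.

\begin{lemma}\label{first}
Let $N=1$ and start from any state. W.h.p., for all $t\le AL$ and all $x$,
\[
W_F^\lambda(t)\le LW_F^\lambda(0)e^{\lambda c^*t},\qquad G(t,x)\le L^2W_F^\lambda(0)e^{-\lambda(x-c^*t)}+LW_G^p(0)e^{-p(x-c^{**}t)}.
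\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{first}]
Call a converted farmer old if its ancestor at time $0$ is a converted farmer, and new otherwise. Apply the maximal inequality to the nonnegative supermartingales $e^{-\lambda c^*t}W_F^\lambda$, $e^{-pc^{**}t}W^p_{\rm old}$ and $e^{-\lambda c^*t}(W^\lambda_{\rm new}+s(AL-t)W_F^\lambda)$.
\end{proof}

\section{Lower estimates on the lifetime}

In this section we prove Theorem \ref{thm1}. Choose $\mu_-<\mu<\lambda<\kappa<\mu_+$ with $\gamma:=\kappa/\mu>\beta$. For all $v<c^*$ close to $c^*$,
\begin{equation}\label{sub}
\rho+\Lambda(\theta)-v\theta\le-c\quad\text{for }\theta\in[\mu,\kappa].
\end{equation}
Let $n=\lceil K^{\ep/(4a)}\rceil$. Let $Y(t)$ be the position of the $n$-th rightmost initial farmer, or $-\infty$ if there is none. We follow the front by means of
\[
m(t)=vt+\max\Big\{L/\lambda,\ \sup_{t'\le t}\,(Y(t')-vt')\Big\}.
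\]
Thus $m$ moves at speed at least $v$, and fewer than $n$ initial farmers are to its right. Define
\begin{align*}
&Z(t)=\sum_xF(t,x)\min\{1,e^{\lambda(x-m(t))}\},\qquad\sigma'=\inf\{t:Z(t)>K^\ep\},\\
&\sigma=\inf\{t:\ G(t,x)>K^{1-\ep}\text{ for some }x\ge m(t)-\ep L\}.
\end{align*}
Note that $Z(0)=1$. Our aim is to show that $\sigma>T$.

\subsection{First step: the profile of the initial farmers}

\begin{lemma}\label{profile}
If $c^*-v$ is small enough, depending on $\ep$, then w.o.p. $\sigma'\ge\min\{\sigma,T\}$.
\end{lemma}

The idea is that an excess of initial farmers either lies behind saturated sites and decays, or has a free path and overtakes $m$.

\begin{proof}[Proof of Lemma \ref{profile}]
Take $\delta\ll\ep$, and put $A_1=(2/\lambda+1)/c^*$ and $A=A_1+2+5/(\lambda\delta)$. Then choose $v$ so that $\delta':=\lambda(c^*-v)A\ll\delta$. Suppose that $t_1:=\sigma'<\min\{\sigma,T\}$. On the window $[(t_1-AL)_+,t_1]$ we use the coordinate $\xi=x-c^*t-j$, where
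\[
j=\lceil m(t_1)-c^*t_1+(c^*-v)AL\rceil.
\]
Throughout the window, $m(t)$ lies in $\{\xi\le0\}$.

For an interval $\mathcal J$, possibly empty, let
\[
\psi_{\mathcal J}(t,x)=\E_{t,x}\exp\Big(-\frac a2\int_t^{\lceil t_1\rceil}\mathbf 1_{\mathcal J}(\omega(t'))\,dt'\Big).
\]
Here the walk $\omega$ jumps by $\pm\ell$ at rates $\ell^{-2}e^{\pm\lambda\ell}$, so its mean velocity is $c^*$. The function $\Phi=e^{\lambda\xi}\psi_{\mathcal J}$ solves
\[
\partial_t\Phi+\Delta\Phi+\big(a-\tfrac a2\mathbf 1_{\mathcal J}\big)\Phi=0.
\]
Hence, once $\mathcal J$ is saturated, the drift of $\sum_xF\min\{1,\Phi\}$ is at most $an$. Its martingale part has jumps at most $1$, and before $\sigma'$ its bracket grows at rate at most $BZ\le BK^\ep$. By Freedman's inequality, w.o.p. this martingale oscillates by at most $K^{2\ep/3}$ in the window, simultaneously for the polynomially many values of $\lceil t_1\rceil$, $j$ and $\mathcal J$. At time $t_1$ the sum is at least $cK^{\ep-\delta'}$. Therefore
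\begin{equation}\label{excess}
\sum_xF(t,x)\min\{1,e^{\lambda\xi}\psi_{\mathcal J}(t,x)\}\ge K^{\ep-2\delta'}
\end{equation}
whenever $t$ is in the window and $\mathcal J$ is saturated at time $t$. Since $Z(0)=1$, this forces $t_1>AL$.

Let $t\in[t_1-AL,t_1-A_1L]$. Let $S(t)$ be the rightmost site at which $G$ has exceeded $K^{1-\delta}$ by time $t-3\delta L$. We have $S(t)\le m(t)$, because $t<\sigma$. By Corollary \ref{sat} with $\tau=2\delta$, the interval $\mathcal J=[S(t),S(t)+c\delta L]$ is saturated at time $t$. If there is no such site, take $S(t)=-\infty$ and $\mathcal J=\emptyset$.

If $x\le S(t)$ and $\xi\ge-2L/\lambda$, then $\omega$ visits every site of $\mathcal J$ before $t_1$, except with probability $K^{-c}$. Hence $\psi_{\mathcal J}(t,x)\le K^{-c\delta}$, and such sites contribute at most $K^{\ep-c\delta}$ to \eqref{excess}. Sites with $\xi<-2L/\lambda$ contribute $o(1)$, and sites with $\xi>0$ at most $n$. Only $O(L)$ sites remain. So there is a site $x(t)$ such that
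\[
x(t)>S(t),\qquad-2L/\lambda\le\xi\le0,\qquad F(t,x(t))\ge K^{3\ep/4}e^{-\lambda\xi}.
\]

Let $w=c^*+\delta$, and let $t_2$ maximize $x(t)-wt$ up to an error $1$. The bounds on $\xi$ give $t_2\le t_1-AL+2L/(\lambda\delta)+O(1)$. For $t_2\le t\le t_1-(A_1+1)L$, every site with $G>K^{1-\delta}$ lies to the left of
\[
x(t+3\delta L)\le x(t_2)+w(t-t_2)+3w\delta L+1.
\]
Starting from $(t_2,x(t_2))$, apply Lemma \ref{transport}(c) with velocity $5w$ during a time $\delta L$. This costs a factor $K^{-B\delta}$ and takes us beyond those sites. Then apply Lemma \ref{transport}(b) with velocity $w$ until $\xi>0$, which takes a time at most $2L/(\lambda\delta)$. Since $I(w)-a=\lambda\delta+O(\delta^2)$, at least $K^{3\ep/4-B\delta}>n$ initial farmers reach $\{\xi>0\}$ before $t_1$. This contradicts the definition of $m$.
\end{proof}

\subsection{Second step: moments of the converted population}

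Let $\tau=\ep L/(2a)$, $t_k=k\tau$ and $\phi(\xi)=\min\{e^{\mu\xi},e^{\lambda\xi}\}$. With $\xi=x-m(t_k)$, put
\[
U_k=\sum_xF(t_k,x)e^{\kappa\xi},\qquad V^F_k=\sum_xF(t_k,x)\phi(\xi),\qquad V_k=\sum_xC(t_k,x)\phi(\xi)
\]
if $t_k<\min\{\sigma,\sigma'\}$, and let all three be zero otherwise. We write $\|\cdot\|_\gamma$ for the norm of $L^\gamma(\mathbb P)$.

\begin{lemma}\label{moments}
Uniformly in $k$, we have $\E U_k+\|V_k^F\|_\gamma+\|V_k\|_\gamma\le K^{B\ep}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{moments}]
We condition on the state at time $t_k$. By \eqref{clan}, the initial farmers with $\xi\le0$ contribute at most $e^{B\tau}K^\ep$ to $\E U_{k+1}$.

Consider one of the fewer than $n$ others, located at $x$. Let $\mathcal N$ and $D$ refer to the initial farmers of its free clan. If $m(t_{k+1})\ge x-D$, its contribution is at most $\mathcal Ne^{2\kappa D}$. Otherwise the whole clan stays to the right of $m$, where the death rate is at most $aK^{-\ep}$ before $\sigma$. Put death marks on the clan at this rate, and let $\mathcal N'$ count the members with no mark on their line of descent. These members are really alive, so $\mathcal N'<n$. Also $\E(\mathcal N-\mathcal N')\le a\tau K^{-\ep}e^{a\tau}\le1$. The motion is independent of the marked tree. So, by \eqref{sub}, the mean contribution of this second case is at most
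\[
e^{\kappa\xi}e^{(\Lambda(\kappa)-v\kappa)\tau}\,\E[\mathcal N;\mathcal N'<n]\le e^{\kappa\xi}e^{-\tau}(n+1)=o(1)\,e^{\kappa\xi}.
\]
Thus $\E U_{k+1}\le\frac12\E U_k+K^{B\ep}$, and $U_0\le1$. Since $V_k^F\le K^\ep+nU_k^{1/\gamma}$, the first two bounds follow.

Next consider the free clan of a converted farmer at $0$. Let $Q(t)=\sum_iz_i$, where $z_i=e^{\mu(x_i(t)-vt)}$. For any $\delta>0$ and $z\ge-Q$, we have
\[
(Q+z)^\gamma\le Q^\gamma+\gamma Q^{\gamma-1}z+\delta Q^{\gamma-1}|z|+B_\delta|z|^\gamma.
\]
With \eqref{sub} at $\theta=\mu$ and $\theta=\kappa$, this gives
\[
\frac d{dt}\E Q^\gamma\le-c\,\E Q^\gamma+B\,\E\sum_iz_i^\gamma\le-c\,\E Q^\gamma+Be^{-ct}.
\]
Hence $\|Q(\tau)\|_\gamma=o(1)$.

For a converted farmer at relative position $\xi_i$ at time $t_k$, let $Q_i$ be the sum of $\phi(x-m(t_k)-v\tau)$ over its free clan at time $t_{k+1}$. By \eqref{sub}, $\E Q_i\le e^{-c\tau}\phi(\xi_i)$. If $\xi_i\ge0$, then $\|Q_i\|_\gamma\le o(1)\phi(\xi_i)$ by the previous paragraph. If $\xi_i<0$, then $\E Q_i^\gamma\le e^{B\tau}\phi(\xi_i)$ by \eqref{clan}. We now use Rosenthal's inequality for independent nonnegative variables,
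\[
\Big\|\sum Q_i\Big\|_\gamma\le B\sum\E Q_i+B\Big(\sum\E Q_i^\gamma\Big)^{1/\gamma},
\]
and we bound the clans of the initial farmers by \eqref{clan}. After removing the conditioning, we obtain
\[
\|V_{k+1}\|_\gamma\le o(1)\|V_k\|_\gamma+K^{B\ep}\big(\|V_k\|_\gamma^{1/\gamma}+\|V_k^F\|_\gamma\big).
\]
As $V_0=0$ and $\gamma>1$, the last bound follows by induction.
\end{proof}

\subsection{Third step: persistence of the wave}

\begin{proof}[Proof of Theorem \ref{thm1}]
At time $\sigma$ we have $\sum_xG\,\phi(x-m)\ge K^{1-B\ep}$. By Lemma \ref{moments} and \eqref{clan}, the supremum of this sum over $[t_k,t_{k+1}]$ has $L^\gamma$ norm at most $K^{B\ep}$ on $\{t_k<\min\{\sigma,\sigma'\}\}$. With Lemma \ref{profile}, this gives
\[
\mathbb P(\sigma\le T)\le K^{\beta-\gamma+B\ep}+o(1)\to0
\]
if $\ep$ is small. In the same way, the bound on $\E U_k$ shows that w.h.p. no initial farmer is ever beyond $m(t)+BL$.

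By Lemma \ref{first}, w.h.p. $G\le K^{1-c\ep}$ for $x\ge c^*t+\ep L$ and $t\le AL$. By Lemma \ref{transport}(c) and then (b), $Y(t)\ge c^*t$ at the time $t=L/(\lambda(c^*-v))$. Hence, if $\bar t$ maximizes $Y(t)-vt$ on $[0,T]$, then $m(t)=Y(\bar t)+v(t-\bar t)$ for $t\ge\bar t$.

At time $\bar t$, some site $x\ge m(\bar t)$ holds at least $n/(BL)$ initial farmers. Apply Lemma \ref{transport}(b) from this site with a velocity in $(v,c^*)$, which is allowed because $\sigma>T$. After a time $AL$ it gives $n$ initial farmers to the right of $m$. This is impossible, so $\bar t>T-AL$. Therefore $R_F(T)\ge v(T-AL)$. Since $v$ is arbitrarily close to $c^*$, Lemma \ref{lines} completes the proof.
\end{proof}

\section{Upper estimates on the lifetime}

In this section $N=1$ and \eqref{mesh} holds. Let $M(t)$ be the position of the rightmost initial farmer. Fix $v_0\in(0,c^{**}/2)$, choose $\theta_0>0$ with $\Lambda(\theta_0)<\theta_0v_0/2$, and put $A_0=2/\theta_0$.

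\begin{lemma}\label{slow}
Suppose that $M\le x$ at a stopping time, which we take as time $0$. W.h.p., $M(t)\le x+A_0L+v_0t$ up to and including the first time at which an initial farmer occupies an unsaturated site to the right of $x$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{slow}]
On saturated sites the growth rate of initial farmers is at most $o(1)$. So, until that time, the drift of $\sum_{y>x}F(t,y)e^{\theta_0(y-x-v_0t)}$ is bounded by the influx $BKe^{-\theta_0v_0t}$ from $x$. By the maximal inequality, w.h.p. this sum stays below $K^2$.
\end{proof}

We say that the initial farmers are \emph{cut off} if, for some $x\ge M$, all sites of $[x,x+(A_0+2c^{**})L]$ are saturated.

\begin{prop}\label{cut}
For every small $\ep>0$ there is $A$ such that, conditionally on any history, the initial farmers are cut off within a time $AL$ with probability at least $K^{-\alpha-B\ep}$.
\end{prop}

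\begin{proof}[Proof of Theorem \ref{thm2}]
By Corollary \ref{sat} with $\tau=1$, any saturated interval extends by $(c^{**}-\ep)L$ in each period of length $(1+\ep)L$. This gives the lower bound on $R(T)$.

By Proposition \ref{cut}, w.h.p. the initial farmers are cut off at a time $t_0\le K^{\alpha+2B\ep}=o(T)$. The corresponding site satisfies $x\le c^*t_0+O(L)$ by Lemma \ref{lines}. From then on, the saturated interval always extends beyond $x+A_0L+v_0(t-t_0)$. So Lemma \ref{slow} gives $R_F(t)\le o(T)+v_0t$ for all $t\le T$. Every converted farmer descends from an initial farmer, so Lemma \ref{lines} gives $R(T)\le c^{**}T+o(T)$. Finally, $v_0$ is arbitrarily small.
\end{proof}

We prove Proposition \ref{cut} in three steps, each starting at the stopping time where the previous one ends. Define
\[
\Sigma=p^{-1}\ln(W_G^p/K),\qquad\text{so that}\qquad G(x)\le Ke^{-p(x-\Sigma)}.
\]
We call the initial farmers \emph{close} if $M\ge\Sigma-\ep L$, and \emph{dominant} if $W_F^p\ge L^{-2}W_G^p$. Since $F\le B_0K$, dominant implies close. While they are not dominant, the drift of $W_G^p$ is at most $(pc^{**}+aL^{-2})W_G^p$. Hence, from any state, w.h.p.
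\begin{equation}\label{Sigma}
\Sigma(t)\le\Sigma(0)+c^{**}t+\sqrt L\quad\text{for }t\le AL,\text{ until they are dominant.}
\end{equation}

\subsection{First step: the initial farmers become close or are cut off}

We show that this happens w.h.p. within a time $AL$. Translate so that $\Sigma(0)=0$. Let $x$ maximize $G(x)e^{px}$, and write $G(x)=K^f$. Since $1\le G\le B_0K$ on occupied sites, this term is at least $W_G^p/(BL)$. Thus $x=(1-f)L/p+o(L)$.

For bounded $z$ we have $\tau(\rho-I(c^{**}-z/\tau))=pz+O(1/\tau)$. Apply Corollary \ref{sat} with a parameter much smaller than $\ep$. It gives $A_1$ such that, for any $A$, w.h.p. the interval $[x,c^{**}t-\ep L/2]$ is saturated at all times $t\in[A_1L,AL]$.

If the initial farmers do not become close, then $M(t)<c^{**}t-\ep L/2$ by \eqref{Sigma}. So, after time $A_1L$, those to the right of $x$ occupy only saturated sites. Lemma \ref{slow} then gives $M(AL)\le(c^{**}A_1+A_0+v_0A)L$. For large $A$, they are cut off.

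\subsection{Second step: close initial farmers become dominant}

We show that this happens within a time $AL$ with probability at least $K^{-B\ep}$. Translate so that $M=0$. Then $W_G^p\le K^{1+p\ep}$.

With probability at least $K^{-B\ep}$, a given initial farmer at $0$ moves monotonically to $B_1\ep L$ in the time $\ep L$, and receives no death mark of rate $aB_0$. This event concerns only its own jump and death clocks. Conditionally on it,
\[
\E W_G^p(\ep L)\le K^{B'\ep}\big(K^{1+p\ep}+K^{pB_1\ep}\big),
\]
where $B'$ does not depend on $B_1$. So, if $B_1$ is large and $\ep$ is small, this farmer is w.h.p. to the right of $\Sigma+\ep L$ at time $\ep L$.

Restart there, and attach to this farmer a tube process with $r=a$ and a velocity $w\in(c^{**},c^*)$. By \eqref{survival}, it survives with probability bounded away from zero. By \eqref{Sigma}, w.h.p. $G\le K^{1-p\ep/2}$ in the tube until the initial farmers are dominant. Until then the tube process consists of real initial farmers, so $\Sigma(t)\ge\Sigma(0)+wt-L/p$. This contradicts \eqref{Sigma} after a time $O(L)$. Hence they become dominant.

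\subsection{Third step: dominant initial farmers are cut off}

We show that this happens within a time $AL$ with probability at least $K^{-\alpha-B\ep}$. The mechanism is shown in Figure 1.

\begin{center}
\begin{tikzpicture}[scale=1]
\fill[gray!25] plot[domain=-3.8:3.8,samples=50] (\x,{(1+sqrt(1+0.75*\x*\x))/1.5}) -- cycle;
\draw[->] (-4,0)--(4.4,0) node[right]{$x$};
\draw[->] (-4,0)--(-4,3.2) node[left]{$t$};
\draw[thick] (-2,0)--(2,2);
\draw[dashed] (2,2)--(4.2,3.1);
\fill (0,0) circle (2pt) node[below]{\small pioneer};
\fill (2,2) circle (1.5pt) node[below right]{\small time $t^*$};
\node[below] at (-2,0) {\small $-1/\mu_-$};
\node at (0,2.3) {\small saturated};
\node[left] at (-0.8,0.7) {\small leading initial farmers};
\end{tikzpicture}

\textbf{Figure 1:} The descendants of a converted pioneer engulf the wave (in units of $L$).
\end{center}

\noindent\textit{A convert at the leading edge.} Translate so that $F(x)e^{\lambda x}$ is largest at $x=0$, and write $F(0)=K^f$. Then $W_F^\lambda\le BLK^f$. Since $p<\lambda$, we also have $W_F^p\le BK$, and dominance gives $W_G^p\le BKL^2$. By Lemma \ref{first}, w.h.p. $G\le K^{1-c\ep}$ for $x\ge c^*t+\ep L$.

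Apply Lemma \ref{transport}(c) to enter this region, and then Lemma \ref{transport}(b) with velocity $c^*+\ep$. As at the end of the proof of Lemma \ref{profile}, an initial farmer reaches $c^*t+(f/\lambda-B\ep)L$. (If $f=O(\ep)$, one is there at time $0$.) Taking its site as the new origin, we have $W_F^\lambda\le K^{B\ep}$ by Lemma \ref{first}.

As long as this site holds no converted farmer, it has $H=(1-o(1))K'$ by Proposition \ref{fluid}(3). Hence, with probability bounded away from zero, within one unit of time there is a converted farmer at $0$, while $W_F^\lambda\le K^{B_2\ep}$.

\medskip\noindent\textit{The pioneer.} Restart at this time. Attach to this convert a tube process $\eta$ with $r=\rho$, $\delta=\ep$ and velocity $w=\Lambda'(\mu_+)>c^*$. It is subcritical, so w.o.p. it stays smaller than $K^{1/2}$. By Proposition \ref{fluid}(3), it can be coupled below $C$ as long as $F\le K^{1/2}$ in the tube.

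Let $z=1/\mu_-+B_3\ep$. Since $I(w)-\rho=\mu_+(w-c^*)$, \eqref{survival} shows that $\eta$ gains a distance $zL$ on the line $c^*t$ with probability at least
\[
K^{-\mu_+z-B\ep}\ge K^{-\alpha-B'\ep}.
\]
Let $\bar F\ge F$ count the initial farmers in the free clans. With probability at least $1/2$, we have $W_{\bar F}^\lambda(t)\le2K^{B_2\ep}e^{\lambda c^*t}$ for all $t$, and then $F\le K^{1/2}$ in the tube. The processes $\eta$ and $\bar F$ are autonomous Markov jump processes in the same filtration, and they have no common jumps. So they are independent, and both events occur with probability at least $K^{-\alpha-B\ep}$.

\medskip\noindent\textit{The barrier.} It remains to show that the initial farmers are then cut off w.h.p. Take the site of the pioneer as the origin of space, and put the origin of time $3\ep L$ after its arrival. From now on, both are measured in units of $L$. If $B_3$ is large, Lemma \ref{first} gives w.h.p.
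\begin{equation}\label{envelope}
F(t,x)\le K^{\lambda(c^*t-x-1/\mu_-)-\ep}\quad\text{for }0\le t\le A.
\end{equation}
By Corollary \ref{sat}, w.h.p. the region
\[
\Omega=\{(t,x):\ 1/\rho\le t\le A,\ 0\le x\le X(t)\},\qquad\text{where}\quad t\big(\rho-I(X(t)/t)\big)=1,
\]
is saturated. The function $X$ is concave, $X(1/\rho)=0$, and $X(t)/t\to c^{**}$. With $\theta=I'(X/t)$, we have
\[
(\rho+\Lambda(\theta))t-\theta X=1,\qquad X'=(\rho+\Lambda(\theta))/\theta.
\]
At $t=t^*$ we get $\theta=\mu_-$ and $X(t^*)=t^*\Lambda'(\mu_-)=c^*t^*-1/\mu_-$. By \eqref{envelope}, all initial farmers are strictly to the left of $X$ at time $t^*$. We must show that they cannot cross $\Omega$ afterwards.

For $1/\rho\le t_1<t$, put
\[
J(t_1,t)=(t-t_1)I(\bar w),\qquad\bar w=\frac{X(t)-X(t_1)}{t-t_1}.
\]
We claim that $J$ is nondecreasing in $t$. The power series of $\Lambda$ shows that $\Lambda(\theta)\le\theta\Lambda'(\theta)/2$. Hence $\rho(t-1/\rho)=tI(X/t)\ge\theta X/2$. By concavity,
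\[
\bar w\le\frac{X(t)}{t-1/\rho}\le\frac{2\rho}\theta\le2X'(t).
\]
With $\bar\theta=I'(\bar w)$, we conclude that $\partial_tJ=\bar\theta X'-\Lambda(\bar\theta)\ge\bar\theta(X'-\bar w/2)\ge0$.

Suppose that an initial farmer reaches the curve $X$ during $[t^*,A]$, and let $t$ be the first such time. Its line of descent last entered $\Omega$ at a point $(t_1,x_1)$. Either $x_1=0$, or $x_1=X(t_1)$ and $t_1\le t^*$. The growth rate in $\Omega$ is at most $o(1)$. So, if $F\le K^{f_1+o(1)}$ near the entrance point, the Chernoff bound shows that the expected number of such lines is at most $K^{f_1-\mathrm{cost}+o(1)}$, where
\[
\mathrm{cost}=(t-t_1)\,I\Big(\frac{X(t)-x_1}{t-t_1}\Big).
\]
There are only $O(L^2)$ pairs of microscopic entrance and exit cells, so it suffices to compare $f_1$ with the cost.
\begin{itemize}
\item If $x_1=0$, take $f_1=1$. The cost is at least $J(1/\rho,t)\ge J(1/\rho,t^*)$, which exceeds $1$ by \eqref{mesh}.
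\item If $x_1=X(t_1)$, then \eqref{envelope} and $\Lambda(\lambda)\le\lambda c^*$ allow us to take
\[
f_1=\lambda\big(X(t^*)-X(t_1)\big)-\Lambda(\lambda)(t^*-t_1)-\ep\le J(t_1,t^*)-\ep\le J(t_1,t)-\ep.
\]
\end{itemize}
Hence w.h.p. no initial farmer reaches the curve during $[t^*,A]$.

In the same way, the cost of being to the right of $X(A)/2$ at time $A$ is at least $A\,I\big((X(A)/2-X(t^*))/A\big)$. This exceeds $2$ for large $A$, so w.h.p. $M(A)\le X(A)/2$. If also $X(A)/2>A_0+2c^{**}$, the initial farmers are cut off. This completes the proof of Proposition \ref{cut}. \qed

\begin{remark}
If \eqref{mesh} fails, replace $t^*$ by any $t^{**}>t^*$ with $J(1/\rho,t^{**})>1$, and replace the lead $1/\mu_-$ by $c^*t^{**}-X(t^{**})$. The same proof gives the conclusion of Theorem \ref{thm2} for $\beta>\mu_+(c^*t^{**}-X(t^{**}))$. Thus the lifetime is polynomial for every mesh.
\end{remark}

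\section{Lower estimates on the spreading speed for $N\ge2$}

In this section we prove Theorem \ref{thm3}. We first show that the wave can be stopped only near rare local defects. We then show that a bounded number of defects cannot stop it. Let
\[
\mathcal S=\{(t,x):t\le T,\ F(t,x)>0\}.
\]
Distances in space-time are measured by $\max\{|t|,\|x\|\}$.

\subsection{First step: defects are sparse}

Let $B_4=1+aB_0+\max_{\|w\|=2}I(w)$ and $\delta_1=1/(3B_4)$. We fix constants $\delta_3\ll\delta_2\ll\delta_1$ and a large $B_5$, as required in Lemma \ref{local} below. For an integer $t$ and a site $x$, let $\mathcal Q=[t-B_5L,t]\times\{\|y-x\|\le B_5L\}$ and $\Pi(t',y)=e^{\rho(t-t')}q_{t-t'}(x-y)$. We call $(t,x)$ a \emph{defect} in either of the following cases.
\begin{itemize}
\item[(D1)] An initial farmer is present at $x$ during $[t,t+1)$, and the first such farmer fails. Failing means that, during the next time $\delta_3L$, the initial farmers of its free clan move farther than $\delta_2L/8$, or receive a death mark of rate $aK^{-\delta_1/2}$, or end up fewer than $K^{\delta_3/2}$.
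\item[(D2)] We have $s\int\sum_yF\,\Pi\,\mathbf 1_{\mathcal Q}\,dt'<K^{1-2\delta_1}$, and yet $(t,x)$ holds at least $K^{1-\delta_1}$ \emph{local converts}. These are converted farmers whose line of descent has stayed in $\mathcal Q$ since the conversion by an initial farmer that started it.
\end{itemize}

\begin{lemma}\label{sparse}
There are constants $k$ and $B_6$ such that, w.h.p., the defects in any ball of radius $L^2$ can be covered by $k$ balls of radius $B_6L$. Moreover, w.h.p. there is no defect within distance $L^3$ of $(0,0)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sparse}]
Each defect forces a nonnegative supermartingale started below $K^{-c}$ to reach $1$. For (D1), take the conditional probability of failing, kept constant until the farmer appears. For (D2), take at time $t''\le t$
\[
K^{\delta_1-1}\Big(K^{1-2\delta_1}-s\int_0^{t''}\sum_yF\,\Pi\,\mathbf 1_{\mathcal Q}\,dt'+\sum_{\text{local converts }i}\Pi(t'',x_i)\Big),
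\]
stopped when the integral term reaches $K^{1-2\delta_1}$. We stop all these supermartingales when they reach $1$.

If $B_6$ is large, those attached to points at mutual distances greater than $B_6L$ have no common jumps. Their product is then a supermartingale. So $k+1$ such points are all defects with probability $O(K^{-c(k+1)})$. By Lemma \ref{lines}, only points within distance $O(T)$ of the origin matter. Among them, there are $K^{(N+1)\beta+o(1)}$ choices of $k+1$ points in a common ball of radius $L^2$. For large $k$, both statements follow from a union bound.
\end{proof}

\subsection{Second step: the wave stops only at defects}

For $z\in\mathbb R^N$ and $0<\ep<(1-\vartheta)/2$, put $\Theta_z(t,x)=\|z-x\|+(1-\ep)t$.

\begin{lemma}\label{local}
There is $A$ such that w.h.p. the following holds for all $z$. If the minimum of $\Theta_z$ on $\mathcal S$ is attained at $(t_0,x_0)$, with $t_0\le T-AL$ and $\|z-x_0\|\ge AL$, then there is a defect within distance $AL$ of $(t_0,x_0)$.
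\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
Suppose that there is none. Call $\zeta=(\Theta_z-\Theta_z(t_0,x_0))/L$ the depth of a point, so that no initial farmer has negative depth. Apply Lemma \ref{transport}(c) with a velocity of norm $2$ directed toward $z$. It shows that
\begin{equation}\label{depth}
F\le K^{\min\{1,B_4\zeta\}+\delta_2}
\end{equation}
within distance $3AL/4$ of $(t_0,x_0)$.

Let $(t,x)$ be within distance $AL/2$ of $(t_0,x_0)$, with $t$ an integer and with depth at most $\delta_2$. For any earlier point $(t',y)$ of depth $\zeta\ge0$,
\[
\|x-y\|\ge(\zeta-\delta_2)L+(1-\ep)(t-t').
\]
Together with Lemma \ref{lines}, this shows that all converted farmers at $(t,x)$ are local, if $B_5$ is large. It also gives $\Pi(t',y)\le K^{B\delta_2-\zeta}$. Indeed, this follows from \eqref{convex} if $\|x-y\|\ge\vartheta(t-t')$, and otherwise $\zeta\le\delta_2$ and $t-t'\le B\delta_2L$. By \eqref{depth},
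\[
s\int\sum_yF\,\Pi\,\mathbf 1_{\mathcal Q}\,dt'\le K^{1-1/B_4+B\delta_2}<K^{1-2\delta_1}.
\]
Since (D2) does not occur, $C(t,x)<K^{1-\delta_1}$. With \eqref{depth} and Proposition \ref{fluid}(2), we obtain $G\le K^{1-\delta_1/2}$ at all points of depth at most $\delta_2/2$ within distance $AL/3$ of $(t_0,x_0)$.

Since (D1) does not occur at $(\lfloor t_0\rfloor,x_0)$, the corresponding clan stays in this region and is really alive. It therefore puts $K^{\delta_3/3}$ initial farmers on a single site of depth at most $\delta_2/4$. Apply Lemma \ref{transport}(b) from this site, with the velocity $w$ of norm $1$ directed toward $z$. Then $I(w)=a$, and $\Theta_z$ decreases at rate $\ep$. If $A\gg1/\ep$, we obtain an initial farmer of negative depth, which is a contradiction.
\end{proof}

\subsection{Third step: a bounded number of defects cannot stop the wave}

\begin{proof}[Proof of Theorem \ref{thm3}]
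Fix $0<v<v_1<c^*(\nu)$. Since $N\ge2$, there are distinct points $z_1,\dots,z_{2k+1}$ with $\|z_i\|=1$ and $z_i\cdot\nu\ge v_1$. By strict convexity, no three of them are collinear.

Let $(t_0,x_0)$ maximize $x\cdot\nu-vt$ on $\mathcal S$. The maximum is nonnegative, so it suffices to prove that $t_0>T-L^2$. Suppose the contrary. We use the coordinates $(t-t_0,x-x_0)/(A_2L)$, where $\ep$ will be chosen small and then $A_2$ large. Let $(t_i,x_i)$ minimize $\Theta_{z_i}$ on $\mathcal S$ in these coordinates. Then
\[
\|z_i-x_i\|+(1-\ep)t_i\le1,\qquad x_i\cdot\nu\le vt_i.
\]
These inequalities give $t_i\le1/(1-\ep)$ and $v_1-vt_i\le c^*(\nu)(1-(1-\ep)t_i)$. So, for small $\ep$, the $t_i$ are bounded. The $x_i$ lie in a compact set $\mathcal K\subset\{x\cdot\nu\le(v+v_1)/2\}$ that does not depend on $\ep$ or $A_2$. Note that $\mathcal K$ contains none of the $z_i$.

By Lemma \ref{local}, each $(t_i,x_i)$ is within distance $A/A_2$ of a defect. By Lemma \ref{sparse}, $t_0\ge L^2$, and three of these points are within distance $2(A+B_6)/A_2$ of each other. Number them $1,2,3$.

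Let $x_1-w$ be the position at time $t_1-1$ of the ancestor of an initial farmer at $(t_1,x_1)$. For large $A_2$, Lemma \ref{lines} and the minimality of $(t_i,x_i)$ give
\begin{equation}\label{three}
\|w\|\le1+\ep,\qquad\|z_i-x_1+w\|\ge\|z_i-x_1\|+1-2\ep\quad(i=1,2,3).
\end{equation}
For $\ep=0$, strict convexity would make all three vectors $z_i-x_1$ positive multiples of $w$, so $z_1,z_2,z_3$ would be collinear. By compactness, \eqref{three} has no solution with $x_1\in\mathcal K$ when $\ep$ is small enough. This contradiction completes the proof.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{fluid}}

Stop the process when $G$ first exceeds $B_0K$. Until then all rates at a site are $O(K)$. So w.o.p. only polynomially many sites leave their initial state, and there are polynomially many transitions.

By Freedman's inequality, w.o.p. the martingale parts of $G/K$ and $H/K'$ oscillate by at most $K^{-1/3}$ on every unit time interval, at every site. Subtract from $G/K$ and $H/K'$ the difference between the martingale part and its linear interpolation at integer times. This changes them by $O(K^{-1/3})$ and produces functions $u,h$ that are uniformly Lipschitz in time. Up to errors $O(K^{-1/3})$, they satisfy
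\begin{align*}
&\partial_tu-\Delta u\ge u(1-u)\ \text{ if }u\le1,&&\partial_tu-\Delta u\le u(1+s-u)\ \text{ if }u\ge1,\\
&\partial_tu-\Delta u\ge-Bu,&&\partial_th-d\Delta h\ge bh(1-h)-Bu.
\end{align*}
The maximum principle gives $u\le1+s+o(1)$, so the process is not stopped. The inequality $\partial_tu-\Delta u\ge-Bu$ gives the first part of (2).

Fix a small $\delta>0$. Let $\varphi$ be the principal Dirichlet eigenfunction of $\Delta$ in a large lattice cube centered at $x$, with $\varphi(x)=\max\varphi=1$. If $u(t,x)\ge z_0\ge K^{-1/4}/2$, then $u(t+1,\cdot)\ge c_\delta z_0$ in the cube. Let $z'=z(1-\delta-z)$, with $z(t+1)=c_\delta z_0$. If the eigenvalue is smaller than $\delta/2$ in absolute value, then $z\varphi$ is a sub-solution with margin $\delta z\varphi/2\gg K^{-1/3}$. Hence $u(t',x)\ge1-2\delta$ for all
\[
t'\ge t+(1-\delta)^{-1}\ln(1/z_0)+O_\delta(1).
\]
Since $\delta$ is arbitrary, this proves the rest of (1) and (2).

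For (3), consider a sequence $K\to\infty$ and points $(t,x)$ with $u(t,x)\to0$. If $t\to0$, then $h(t,x)\to1$ by the Lipschitz bound. So assume that $t$ is bounded away from $0$. We claim that $\sup_{t'\le t}u(t',y)\to0$ for every $y$ at a bounded distance from $x$. Otherwise, by the Lipschitz bound, $u(t',y)$ is bounded away from $0$ at some time $t'$ with $t-t'$ bounded away from $0$. The sub-solution above then keeps $u(t,x)$ away from $0$, which is a contradiction.

Thus $u=o(1)$ in any fixed cube around $x$ during the whole interval $[0,t]$. In a large enough cube, $(1-\delta)\varphi$ is a strict stationary sub-solution for $h$, and it lies below $h(0,\cdot)=1$. Therefore $h(t,x)\ge1-\delta$ for large $K$. \qed

\end{document}
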